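\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage{amssymb,mathrsfs}
\usepackage{hyperref}\hypersetup{colorlinks=true,citecolor=blue}
\numberwithin{equation}{section}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}^\alpha}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\PPP}{\mathbf{P}}
\newcommand{\QQQ}{\mathbf{Q}}
\newcommand{\TP}{\mathbf{TP}}
\newcommand{\OTP}{\mathbf{OTP}}
\newcommand{\Lip}{\mathrm{Lip}_1}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Mean}{\mathbb{E}}
\newcommand{\Seg}{\mathscr{S}}
\newcommand{\weak}{\overset{*}{\rightharpoonup}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\length}{length}

\title{A short proof of stability for the mailing problem}
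\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Colombo, De Rosa and Marchese: for $\alpha>1-1/d$, limits of optimal traffic plans for the mailing problem in $\R^d$ are optimal. Competitors are obtained by attaching an explicit dyadic polygonal line to both ends of every curve. As an application, we show that for $d\geq2$ the optimal energy is a H\"older continuous function of the coupling in the Wasserstein distance.
\end{abstract}

\maketitle

\section{Introduction}

In branched transportation, carrying a mass $m$ along a road costs $m^\alpha$ per unit length, with $\alpha\in(0,1)$. Particles therefore gain from sharing roads, and efficient networks ramify. The model goes back to Gilbert \cite{Gil} for finite graphs. Its continuous versions are due to Xia \cite{Xia} in Eulerian form, and to Maddalena, Solimini and Morel \cite{MSM} and Bernot, Caselles and Morel \cite{BCM05} in Lagrangian form.

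This note concerns the \emph{mailing problem}, in which every particle has a prescribed destination. Whether its minimizers are stable under perturbations of the data was asked in \cite[Remark 6.13]{BCM}. Colombo, De Rosa and Marchese \cite{CDM} showed that they are when $\alpha>1-1/d$, and we know of no other proof. The later results \cite{CDM21,CDMPP} cover every $\alpha\in(0,1)$, but they concern the problem in which only the initial and final distributions are prescribed. To state the theorem we need a few definitions.

\medskip

Let $X:=\overline{B(0,R)}\subset\R^d$, and let $\Lip$ be the compact metrizable space of $1$-Lipschitz curves $\gamma:[0,\infty)\to X$, with locally uniform convergence. The \emph{stopping time} $T(\gamma)\in[0,\infty]$ is the first time after which $\gamma$ is constant. When it is finite, we write $e(\gamma):=(\gamma(0),\gamma(\infty))$ for the endpoints of $\gamma$. A \emph{traffic plan} is a probability measure $\PPP\in\PP(\Lip)$ concentrated on $\{T<\infty\}$. Its \emph{coupling} is $e_\sharp\PPP\in\PP(X\times X)$, and its \emph{multiplicity} and \emph{energy} are
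\[
|z|_\PPP:=\PPP(\{\gamma:z\in\im\gamma\}),\qquad
\E(\PPP):=\int_{\Lip}\int_0^\infty|\gamma(t)|_\PPP^{\alpha-1}|\dot\gamma(t)|\,dt\,d\PPP(\gamma),
\]
where $0^{\alpha-1}=\infty$ and $\infty\cdot0=0$. We write $\TP(\pi)$ for the traffic plans with coupling $\pi$, $\OTP(\pi)$ for the minimizers of $\E$ in $\TP(\pi)$, and $\TP_C$ for the traffic plans with $\int T\,d\PPP\leq C$.

\begin{theorem}[{\cite[Theorem 1.1]{CDM}}]\label{thm:main}
Let $1-\frac1d<\alpha<1$ and $C>0$. Suppose that $\pi_n\weak\pi$ in $\PP(X\times X)$, that $\PPP_n\in\OTP(\pi_n)\cap\TP_C$, and that $\PPP_n\weak\PPP$. Then $\PPP\in\OTP(\pi)$ and $\E(\PPP_n)\to\E(\PPP)$.
\end{theorem}

The energy is known to be lower semicontinuous, so the task is to turn a plan with coupling $\pi$ into a plan with coupling $\pi_n$ at a small extra cost. Like \cite{CDM}, we do this by adding cheap connections at both ends. The difficulty is that every particle must still reach its own destination.

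In \cite{CDM} the marginals are covered by small balls, chosen with the Besicovitch differentiation and covering theorems. The plans are split according to pairs of balls, the masses of the pieces are equalized, and a remainder is treated separately. The connections come from the irrigability theorem, which controls only their marginals, and the correct coupling is then restored by concatenations through Dirac masses.

We proceed in the opposite order. We first match the endpoints prescribed by $\pi_n$ with those prescribed by $\pi$. We then join each point to its partner by a polygonal line which depends on these two points only. The coupling is correct by construction, and none of the steps above is needed. What remains is to bound the energy of the polygonal lines, which we do by counting their possible sides (Lemma~\ref{lem:link}).

\begin{remark}
The ingredients of this bound have a history. Dyadic networks are the classical tool for proving that the cost is finite when $\alpha>1-1/d$, see \cite{Xia} and \cite[Chapter 6]{BCM}. Morel and Santambrogio \cite{MS} bounded the branched transport distance between two measures by a power of their Wasserstein distance, and the idea of adapting the dyadic scale to the length of the displacement comes from their work. Lemma~\ref{lem:link} is a version of their inequality which keeps track of the individual particles.
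\end{remark}

The argument is quantitative. In Corollary~\ref{cor:holder} we deduce from it an explicit modulus of continuity for the optimal energy.

\section{Notation and preliminaries}

We fix $\alpha\in(1-\frac1d,1)$, so that
\[
\beta:=1-d(1-\alpha)>0 .
\]
The letter $c$ stands for constants which depend only on $d$ and $\alpha$ and may change from line to line.

\subsection{Wasserstein distance}
For $\pi,\pi'\in\PP(X\times X)$, we let $W_1(\pi,\pi')$ be the minimum of $\int|z-z'|\,d\lambda(z,z')$ over the probability measures $\lambda$ on $(X\times X)^2$ with marginals $\pi$ and $\pi'$. Since $X$ is compact, the minimum is attained, and $\pi_n\weak\pi$ if and only if $W_1(\pi,\pi_n)\to0$ (see \cite[Chapters 1 and 5]{San}).

\subsection{Random curves}
As in \cite{MSM,BCM05}, it is convenient to parametrize traffic plans. A \emph{random curve} is a measurable map $\Gamma$ from a probability space $(\Omega,\Prob)$ to $\Lip$, with $T(\Gamma)<\infty$ almost surely. Its multiplicity and energy are those of its law. Writing $\Mean$ for the expectation and $\int_\gamma\phi:=\int_0^\infty\phi(\gamma(t))|\dot\gamma(t)|\,dt$, we have
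\[
|z|_\Gamma=\Prob(z\in\im\Gamma),\qquad \E(\Gamma)=\Mean\int_\Gamma|\cdot|_\Gamma^{\alpha-1}.
\]

\subsection{Limits of traffic plans}
If $\PPP_n\in\TP_C$ and $\PPP_n\weak\PPP$, then
\begin{equation}\label{eq:limit}
\PPP\in\TP_C,\qquad e_\sharp\PPP_n\weak e_\sharp\PPP,\qquad \E(\PPP)\leq\liminf_{n\to\infty}\E(\PPP_n).
\end{equation}
These classical facts hold for every $\alpha\in(0,1)$ and do not involve optimality. The first follows from the lower semicontinuity of $T$. For the second, take $\varphi\in C(X\times X)$ and $t>0$. The function $\gamma\mapsto\varphi(\gamma(0),\gamma(t))$ is continuous, and it agrees with $\varphi\circ e$ outside $\{T>t\}$, a set of measure at most $C/t$ for every plan in $\TP_C$. It suffices to let $n\to\infty$ and then $t\to\infty$. The third is the lower semicontinuity of $\E$ on $\TP_C$, see \cite[Chapter 3]{BCM} or \cite[Section 1.3]{Peg}. It is the only result on branched transportation that we use without proof, and it is taken from the same sources in \cite{CDM}.

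\section{Concatenation and dyadic links}

\subsection{Concatenation}
If $T(\gamma_1)<\infty$ and $\gamma_1(\infty)=\gamma_2(0)$, we denote by $\gamma_1*\gamma_2$ the curve equal to $\gamma_1(t)$ for $t\leq T(\gamma_1)$ and to $\gamma_2(t-T(\gamma_1))$ afterwards. This operation is Borel, because $T$ is. The energy is subadditive under concatenation, as observed for two pieces in \cite[Lemma 3.6]{CDM}. We need this for countably many pieces.

\begin{lemma}\label{lem:sub}
Let $\Gamma$ and $(\Gamma_i)_{i\in I}$ be random curves on the same probability space, with $I$ finite or countable. Suppose that, almost surely, $\im\Gamma_i\subset\im\Gamma$ for all $i$ and $\int_\Gamma\phi=\sum_i\int_{\Gamma_i}\phi$ for all Borel functions $\phi:X\to[0,\infty]$. Then $\E(\Gamma)\leq\sum_i\E(\Gamma_i)$.
\end{lemma}

\begin{proof}
Since $|\cdot|_\Gamma\geq|\cdot|_{\Gamma_i}$ and $\alpha<1$,
\[
\E(\Gamma)=\sum_i\Mean\int_{\Gamma_i}|\cdot|_\Gamma^{\alpha-1}\leq\sum_i\Mean\int_{\Gamma_i}|\cdot|_{\Gamma_i}^{\alpha-1}=\sum_i\E(\Gamma_i).\qedhere
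\]
\end{proof}

\subsection{Dyadic links}
For $j\geq0$ set $r_j:=2^{-j}R$. Given $x\in X$, let $x_j$ be obtained by rounding each coordinate of $x$ towards zero to a multiple of $r_j$. Then $x_j\in X\cap r_j\Z^d$ and $|x-x_j|\leq\sqrt d\,r_j$.

Given two distinct points $x,y\in X$, let $k\geq0$ be the integer such that $r_k<|x-y|\leq2r_k$. The \emph{link} $\ell(x,y)$ is the polygonal line with consecutive vertices
\[
\dots,\ x_{k+2},\ x_{k+1},\ x_k,\ y_{k+1},\ y_{k+2},\ \dots
\]
We say that a side has \emph{generation} $j$ if its ends have indices $j$ and $j+1$. The link has two sides of generation $j$ if $|x-y|>r_j$, and none otherwise. Their length is at most $\sqrt d\,r_j+\sqrt d\,r_{j+1}+2r_j$, where the last term is needed only for $[x_k,y_{k+1}]$. Hence they belong to the family of (possibly degenerate) segments
\[
\Seg_j:=\big\{[a,b]:\ a\in X\cap r_j\Z^d,\ \ b\in X\cap r_{j+1}\Z^d,\ \ |a-b|\leq4\sqrt d\,r_j\big\}.
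\]
There are at most $(2^{j+1}+1)^d$ choices of $a$, and for each of them at most $(16\sqrt d+1)^d$ choices of $b$. Therefore
\begin{equation}\label{eq:count}
\#\Seg_j\leq c\,2^{jd}.
\end{equation}

The sides lie in $X$ and their lengths are summable. So the link, completed with its two limit points and parametrized by arc length, is an eventually constant curve in $\Lip$ going from $x$ to $y$. We let $\ell(x,x)$ be the constant curve at $x$. The map $\ell:X\times X\to\Lip$ is Borel, since $k$, the vertices, and the times at which they are reached are Borel functions of $(x,y)$.

We estimate the energy of links in terms of the nondecreasing function
\begin{equation}\label{eq:omega}
\omega(s):=R\sum_{j=0}^\infty2^{-j\beta}\min\{1,s/r_j\}^\alpha,\qquad s\geq0 .
\end{equation}
Since $\beta>0$, this function is finite, and $\omega(s)\to0$ as $s\to0$ by dominated convergence. This is the only use of the assumption $\alpha>1-\frac1d$ in the proof of Theorem~\ref{thm:main}.

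\begin{lemma}[Energy of a random link]\label{lem:link}
Let $U,V$ be random points of $X$, with any joint law. Then
\[
\E(\ell(U,V))\leq c\,\omega\big(\Mean|U-V|\big).
\]
\end{lemma}

\begin{proof}
Fix $j\geq0$ and let $A_j:=\{|U-V|>r_j\}$. On $A_j$, let $\Sigma_j^-$ and $\Sigma_j^+$ be the first and the second side of generation $j$ of $\ell(U,V)$, parametrized by arc length. Outside $A_j$, let both be the constant curve at $U$.

Let $\Sigma$ be either of these two random curves. For $S\in\Seg_j$ set
\[
m_S:=\Prob\big(A_j\cap\{\im\Sigma=S\}\big),\qquad\text{so that}\qquad\sum_{S\in\Seg_j}m_S=\Prob(A_j).
\]
Every $z\in S$ satisfies $|z|_\Sigma\geq m_S$. Using this, H\"older's inequality and \eqref{eq:count}, we get
\begin{align*}
\E(\Sigma)\leq\sum_{S:\,m_S>0}m_S\cdot m_S^{\alpha-1}\length(S)
&\leq4\sqrt d\,r_j\,(\#\Seg_j)^{1-\alpha}\,\Prob(A_j)^\alpha\\
&\leq cR\,2^{-j\beta}\,\Prob(A_j)^\alpha .
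\end{align*}
By Markov's inequality, $\Prob(A_j)\leq\min\{1,\Mean|U-V|/r_j\}$. Lemma~\ref{lem:sub} now gives
\[
\E(\ell(U,V))\leq\sum_{j=0}^\infty\big(\E(\Sigma_j^-)+\E(\Sigma_j^+)\big)\leq c\,\omega\big(\Mean|U-V|\big).\qedhere
\]
\end{proof}

\section{Stability for the mailing problem}

Theorem~\ref{thm:main} follows from the next estimate, which gives the price of changing the coupling of an arbitrary traffic plan.

\begin{theorem}\label{thm:change}
Let $\pi,\pi'\in\PP(X\times X)$. For every $\QQQ\in\TP(\pi)$ there exists $\QQQ'\in\TP(\pi')$ such that
\[
\E(\QQQ')\leq\E(\QQQ)+c\,\omega\big(W_1(\pi,\pi')\big).
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:limit}, $\PPP\in\TP(\pi)$. Let $\QQQ\in\TP(\pi)$. As $\PPP_n$ is optimal, Theorem~\ref{thm:change} with $\pi'=\pi_n$ gives $\E(\PPP_n)\leq\E(\QQQ)+c\,\omega(W_1(\pi,\pi_n))$, and the last term tends to zero. Together with \eqref{eq:limit}, this yields
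\[
\E(\PPP)\leq\liminf_{n\to\infty}\E(\PPP_n)\leq\limsup_{n\to\infty}\E(\PPP_n)\leq\E(\QQQ).
\]
Hence $\PPP\in\OTP(\pi)$, and the choice $\QQQ=\PPP$ shows that $\E(\PPP_n)\to\E(\PPP)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:change}]
\emph{Step 1: matching the endpoints.}
Let $\lambda$ attain the minimum in $W_1(\pi,\pi')$. Disintegrate it with respect to its first marginal (see \cite[Theorem 2.28]{AFP}), writing $d\lambda(z,z')=d\lambda_z(z')\,d\pi(z)$ with $\lambda_z\in\PP(X\times X)$. Endow $\Omega:=\Lip\times(X\times X)$ with the probability
\[
d\Prob(\gamma,z'):=d\lambda_{e(\gamma)}(z')\,d\QQQ(\gamma),
\]
and call $\Gamma$ and $(U,V)$ the projections onto the two factors. Then $\Gamma$ has law $\QQQ$ and, since $e_\sharp\QQQ=\pi$, the pair $\big(e(\Gamma),(U,V)\big)$ has law $\lambda$. In particular $(U,V)$ has law $\pi'$, and
\begin{equation}\label{eq:close}
\Mean|U-\Gamma(0)|\leq W_1(\pi,\pi'),\qquad\Mean|\Gamma(\infty)-V|\leq W_1(\pi,\pi').
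\end{equation}

\emph{Step 2: adding the links.}
Let $\QQQ'$ be the law of the random curve
\begin{equation}\label{eq:competitor}
\ell(U,\Gamma(0))*\Gamma*\ell(\Gamma(\infty),V).
\end{equation}
This curve is eventually constant and has endpoints $(U,V)$, so $\QQQ'\in\TP(\pi')$. By Lemma~\ref{lem:sub}, Lemma~\ref{lem:link} and \eqref{eq:close},
\begin{align*}
\E(\QQQ')&\leq\E\big(\ell(U,\Gamma(0))\big)+\E(\Gamma)+\E\big(\ell(\Gamma(\infty),V)\big)\\
&\leq\E(\QQQ)+c\,\omega\big(W_1(\pi,\pi')\big).\qedhere
\end{align*}
\end{proof}

\begin{remark}
The regularity results of \cite{CDM} rely on a refined form of stability, \cite[Theorem 4.1]{CDM}. It states that, if $\pi_n\weak\pi_\infty$ and $n$ and $m\leq\infty$ are large, then any plan in $\TP(\pi_m)$ can be turned into a plan in $\TP(\pi_n)$ by concatenating it with two plans of arbitrarily small energy. Our proof gives this too: with $\pi=\pi_m$ and $\pi'=\pi_n$, the two plans are the laws of the links in \eqref{eq:competitor}.
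\end{remark}

\section{H\"older continuity of the optimal energy}

For $\pi\in\PP(X\times X)$ set $\E(\pi):=\inf\{\E(\QQQ):\QQQ\in\TP(\pi)\}$. This is finite by Lemma~\ref{lem:link}, applied to a pair $(U,V)$ with law $\pi$. The exponent in the following estimate is the one found in \cite{MS} for the problem with prescribed marginals.

\begin{corollary}\label{cor:holder}
For all $\pi,\pi'\in\PP(X\times X)$ we have $|\E(\pi)-\E(\pi')|\leq c\,\omega(W_1(\pi,\pi'))$. In particular, if $d\geq2$,
\[
|\E(\pi)-\E(\pi')|\leq c\,R^{1-\beta}\,W_1(\pi,\pi')^\beta .
\]
\end{corollary}

\begin{proof}
For the first inequality, take the infimum over $\QQQ$ in Theorem~\ref{thm:change}, and then exchange $\pi$ and $\pi'$. If $d\geq2$, then $\alpha-\beta=(d-1)(1-\alpha)>0$. For $t>0$ we split the series \eqref{eq:omega} into two geometric sums and obtain
\[
\frac{\omega(Rt)}{R}=t^\alpha\sum_{j\geq0:\ 2^jt\leq1}2^{j(\alpha-\beta)}+\sum_{j\geq0:\ 2^jt>1}2^{-j\beta}\leq c\,t^\beta ,
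\]
which gives the second inequality.
\end{proof}

\end{document}
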